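\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\mathbf}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bbe}{\boldsymbol\beta}
\newcommand{\bga}{\boldsymbol\gamma}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bxi}{\boldsymbol\xi}
\DeclareMathOperator{\codim}{codim}

\title[Forms in primes]{On forms in primes at the square-root scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11P32; Secondary 11D72, 11L15, 11P55.}


\begin{document}

\maketitle

\section{Introduction}

The subject of this paper is the counting function
\begin{equation}\label{i.1}
  \mathcal R(\mb N) = \sum_{\mb F(\mb p) = \mb N} W(\mb p) \log p_1 \cdots \log p_n,
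  \qquad W(\mb x) = \prod_{i} \omega\left( \frac{x_i - X\xi_i}{Y} \right),
\end{equation}
where $p_1, \dots, p_n$ are primes, $Y = X^{\theta}$, and $\bxi \in \mathbb R_{>0}^n$. The function $\omega \ge 0$ is smooth and supported in $[-1,1]$, with $\omega(0) > 0$. The system $\mb F = (F_1, \dots, F_R)$ consists of integral forms of degree $d \ge 2$ in $n$ variables. It is assumed to be \emph{nonsingular}: its Jacobian has rank $R$ at every nonzero complex zero. For large $n$, the circle method predicts that
\begin{equation}\label{i.2}
  \mathcal R(\mb N) = \mathfrak S(\mb N) \mathfrak J(\mb N) + O\left( Y^{n-R}X^{R(1-d)} (\log X)^{-A} \right).
\end{equation}
Here $\mathfrak J$ is the density of the image of the measure $W(\mb x)\,d\mb x$ under $\mb F$, and $\mathfrak S(\mb N)$ is the product over all primes of
\[
  \sigma_p(\mb N) = \lim_{\nu \to \infty} p^{\nu R} \varphi(p^{\nu})^{-n}
  \#\big\{ \mb x \in ((\mathbb Z/p^{\nu}\mathbb Z)^{\times})^n : \mb F(\mb x) \equiv \mb N \ (\mathrm{mod}\ p^{\nu}) \big\}.
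\]

For boxes with sides comparable to $X$, such a formula is due to Cook and Magyar \cite{CM}, who extended Birch's theorem \cite{Bi} to the primes; see \cite{DY, LZh, Ya} for later work. For $\theta < 1$, the natural limit is $\theta = 1/2$. Wright \cite{Wr} observed this for sums of powers of integers, and the limit was attained in integer variables by Daemen \cite{Da} for such sums and by Sardari \cite{Sar} for quadratic forms. The published results in prime variables that we know of concern diagonal equations. Following work of Wei and Wooley \cite{WW} and others, Matom\"aki and Shao \cite{MS} proved an asymptotic formula for $\theta > 2/3$, and Salmensuu \cite{Sal} proved solubility for $\theta > 0.525$.

Our aim is to reach the exponent $1/2$ for general forms. The only deep fact about primes that we use is the following estimate of Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite[Theorem 1.1(ii)]{MRSTT}; its last sentence is \cite[Theorem 1.1(ii)]{MSTT}. Let $\Lambda_w(m)$ equal $\prod_{p < w}(1 - 1/p)^{-1}$ if $m$ has no prime factor below $w$, and $0$ otherwise.

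\begin{theorem}\label{th1}
  Fix $d \ge 1$, $1/3 < \theta < 1$ and $A > 0$. Let $H \asymp T^{\theta}$ and $w = \exp((\log T)^{1/10})$. For all $x \in [T, 2T]$ outside a set of measure $O(T(\log T)^{-A})$, one has
  \[
    \sum_{m \in I} (\Lambda(m) - \Lambda_w(m)) e(\phi(m)) \ll H(\log T)^{-A},
  \]
  uniformly over intervals $I \subseteq (x, x+H]$ and real polynomials $\phi$ of degree at most $d$. If $\theta > 5/8$, the same bound holds for $x = T$.
\end{theorem}

We deduce \eqref{i.2} in the whole range $1/2 < \theta < 1$, at almost all scales, in every direction outside an algebraic set of large codimension.

\begin{theorem}\label{th2}
  Let $\kappa > R$ be an integer and suppose that $n \ge n_0(d, R, \kappa)$. Then there is a Zariski closed cone $\mathcal Z \subset \mathbb C^n$ of codimension at least $\kappa$, depending only on $\mb F$ and $\kappa$, with the following property. Fix $\bxi \in \mathbb R_{>0}^n \setminus \mathcal Z$, $1/2 < \theta < 1$ and $A > 0$. For all $X \in [T, 2T]$ outside a set of measure $O(T(\log T)^{-A})$, formula \eqref{i.2} holds uniformly in $\mb N \in \mathbb Z^R$. If $\theta > 5/8$, it holds for all large $X$.
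\end{theorem}

For homogeneous equations the scale is at our disposal, so the exceptional values of $X$ do no harm. This gives our main result, on approximation by prime points. In the next two theorems, $n$ and $\mathcal Z$ are as in Theorem \ref{th2}.

\begin{theorem}\label{th3}
  Suppose that $\mb F$ has a zero in $p$-adic units for every $p$. Let $\bxi \in \mathbb R_{>0}^n \setminus \mathcal Z$ be a zero of $\mb F$, and let $\eps > 0$. Then, for every sufficiently large $T$, there are primes $p_1, \dots, p_n$ with
  \[
    \mb F(\mb p) = \mb 0, \qquad T \le |\mb p| \le 2T, \qquad
    \left| \frac{\mb p}{|\mb p|} - \frac{\bxi}{|\bxi|} \right| \le T^{-1/2 + \eps}.
  \]
\end{theorem}

The exponent $1/2$ is best possible in every degree. We show in \S\ref{s5} that for the form $x_1^d + \dots + x_{n-1}^d - (n-1)x_n^d$ it cannot be increased at any point of a dense set of positive real zeros. For the representation of integers by a single form, $1/2$ is the exact threshold for every form and every rational direction that we consider. Call $N$ \emph{admissible} if $F(\mb x) = N$ is soluble in $p$-adic units for all $p$.

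\begin{theorem}\label{th4}
  Let $R = 1$, let $\bxi \in \mathbb R_{>0}^n \setminus \mathcal Z$ satisfy $F(\bxi) > 0$, and put $X_N = (N/F(\bxi))^{1/d}$. If $\theta > 1/2$ and $A > 0$, then all but $O(M(\log M)^{-A})$ admissible integers $N \in [1, M]$ have a representation
  \begin{equation}\label{i.3}
    N = F(p_1, \dots, p_n), \qquad |p_i - X_N\xi_i| \le X_N^{\theta}.
  \end{equation}
  If $\bxi \in \mathbb Q^n$ and $\theta < 1/2$, then only $o(M)$ integers $N \in [1, M]$ have such a representation.
\end{theorem}

These theorems have some limitations. The number $n_0$ comes from a regularization process and is extremely large, though it does not depend on $\theta$. The same process produces $\mathcal Z$, and we do not describe that set explicitly. Some exceptional directions are unavoidable when $d \ge 3$: for $F = x_1^d + \sum_{i \ge 2}(x_i - x_1)^d$ and $\bxi = (1, \dots, 1)$, all values of $F$ on the support of $W$ lie within $O(Y^d)$ of a $d$th power, so $\theta \ge 1 - 1/d$ is necessary. Finally, to remove the exceptional scales from Theorem \ref{th2} one would have to find primes in all intervals $(x, x + x^{1/2+\eps}]$. The number $5/8$ enters only through Theorem \ref{th1}; see \cite{MPPTW} for recent progress on shorter intervals.

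The main step is Lemma \ref{l4.1}, which bounds the $L^1$ norm of a generating function with arbitrary product weights by a one-dimensional Weyl sum. Its proof follows the plan of Cook and Magyar \cite{CM}: one splits the variables into three blocks and fixes the values of a regular system of auxiliary forms. What is needed in addition is control of these auxiliary systems in boxes of side $X^{1/2+\eps}$, and \S\ref{s2} and \S\ref{s3} supply it.

\begin{notation}
  We put $e(t) = e^{2\pi it}$, $\mathbb T = \mathbb R/\mathbb Z$ and $L = \log X$, and we assume that $X$ is large. The norm $|\cdot|$ is the maximum norm, $\|\cdot\|$ is the corresponding distance to the integer lattice, and $\mb e_1, \mb e_2, \dots$ are the coordinate vectors. The mean value of a periodic function $g$ on $\mathbb Z^s$ is $\langle g \rangle$, and $\|\hat g\|_1$ is the sum of the absolute values of its Fourier coefficients. The derivative $D^jH(\mb x)$ is viewed as a $j$-linear form. Dimensions are taken over $\mathbb C$, and the empty set has infinite codimension. Implied constants may depend on the forms, $\bxi$, $\theta$, $\omega$, $A$ and $\eps$.
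\end{notation}

\section{Auxiliary results}
\label{s2}

The \emph{rank} of a $j$-linear form $\Gamma$ on $\mathbb C^s$ is the codimension of the set of $\mb h = (\mb h_1, \dots, \mb h_{j-1})$ for which the linear form $\Gamma(\mb h, \cdot)$ vanishes. This is the geometric rank of \cite{KMZ}. When $j = 1$, it is $0$ if $\Gamma = 0$ and is infinite otherwise. The dimension of a cone is upper semicontinuous in the coefficients of its defining forms, so the rank is lower semicontinuous in $\Gamma$.

\begin{lemma}\label{l2.1}
  Let $j \ge 2$, let $\Phi$ be a real polynomial of degree at most $j$ in $s$ variables, and let $\Gamma = D^j\Phi$. Suppose that $2 \le Z \le U$ and that the sum of $e(\Phi(\mb u))$ over the integer points of some box in $[1, U]^s$ has modulus at least $\delta U^s$. Then there are
  \[
    \gg \delta^{2^{j-1}} Z^{(j-1)s} (\log U)^{-s}
  \]
  integer points $\mb h$ with $|\mb h| \le Z$ and $\| \Gamma(\mb h, \mb e_i) \| \le Z^{j-1}U^{-j}$ for all $i$. The implied constant depends only on $j$ and $s$.
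\end{lemma}

\begin{proof}
  This is the argument of Lemmas 2.1--2.4 of Birch \cite{Bi}; see also \cite[\S3]{LZh}.
\end{proof}

Our multilinear forms will have real coefficients, so we also need to count the solutions of an inequality. Inequalities of this kind play a similar part in the work of Rydin Myerson \cite{RM}.

\begin{lemma}\label{l2.2}
  Let $j \ge 2$ and $K \ge 1$ be integers, and let $\mathcal G$ be a compact set of real $j$-linear forms of rank at least $j(K+1)$. Uniformly for $\Gamma \in \mathcal G$ and $Z \ge 1$, there are $O(Z^{(j-1)s - K})$ integer points $\mb h$ with $|\mb h| \le Z$ and $|\Gamma(\mb h, \cdot)| \le 1$.
\end{lemma}

\begin{proof}
  Let $m_{\Gamma}(\delta)$ be the measure of the set of real $\mb h$ with $|\mb h| \le 1$ and $|\Gamma(\mb h, \cdot)| \le \delta$. On the unit cube around each point to be counted we have $\Gamma(\mb h, \cdot) \ll Z^{j-2}$. By rescaling, it therefore suffices to prove that $m_{\Gamma}(\delta) \ll \delta^K$. We do so by induction on $j \ge 1$. For $j = 1$ the forms are bounded away from zero, and $m_{\Gamma}(\delta) = 0$ for small $\delta$.

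  Let $j \ge 2$. By compactness, we may work in a neighborhood of a fixed $\Gamma_0 \in \mathcal G$. Let $\Sigma$ be the closed cone of $\mb v \in \mathbb C^s$ for which $\Gamma_0(\mb v, \dots)$ has rank less than $(j-1)(K+1)$. The rank of $\Gamma_0$ is less than $\codim \Sigma + (j-1)(K+1)$, so $\codim \Sigma > K+1$. Hence some real subspace $E$ of dimension $K+1$ meets $\Sigma$ only at $\mb 0$. If $\Gamma$ lies in a small compact neighborhood of $\Gamma_0$, the forms $\Gamma(\mb v, \dots)$ with $\mb v \in E$, $|\mb v| = 1$, make up a compact set to which the induction hypothesis applies.

  Fix $\mb h_2, \dots, \mb h_{j-1}$. Two values of $\mb h_1$ that contribute to $m_{\Gamma}(\delta)$ and lie in the same coset of $E$ differ by a vector $\mb v \in E$ with $|\mb v| \le 2$ and $|\Gamma(\mb v, \mb h_2, \dots, \mb h_{j-1}, \cdot)| \le 2\delta$. By Fubini's theorem,
  \[
    m_{\Gamma}(\delta) \ll \int_{\mb v \in E, \ |\mb v| \le 2} (\delta/|\mb v|)^K \, d\mb v \ll \delta^K. \qedhere
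  \]
\end{proof}

Now let $\mb H = (H_1, \dots, H_k)$ be forms of degrees $d_1, \dots, d_k \in [1, d]$ in $s$ variables. We divide the variables into two blocks $\mb y$ and $\mb z$, of which the second may be empty. For a form $G$, put
\[
  \rho(G) = \codim \{ (\mb y, \mb z) : \nabla_{\mb y} G(\mb y, \mb z) = \mb 0 \}.
\]
Let $\rho(\mb H)$ be the minimum of $\rho(G)$ over all nontrivial complex linear combinations $G$ of forms $H_l$ of equal degree. We also write
\[
  \Gamma_j(\bxi, \bla) = \sum_{l : \, d_l \ge j} \lambda_l D^jH_l(\bxi), \qquad \bla = (\lambda_l)_{d_l \ge j}.
\]
We call $\bxi \in \mathbb C^s$ \emph{$r$-regular relative to $\mb y$} if, for all $j \ge 1$ and all $\bla \ne \mb 0$, the equations
\begin{equation}\label{ii.1}
  \Gamma_j(\bxi, \bla)(\mb h, \mb e_i) = 0 \qquad (x_i \text{ in the block } \mb y)
\end{equation}
define a set of $\mb h$ of codimension at least $r$. When $\mb z$ is empty, we simply say that $\bxi$ is \emph{$r$-regular}; this means that all the forms $\Gamma_j(\bxi, \bla)$ have rank at least $r$. We always take $r \ge 1$, so the gradients $\nabla H_l(\bxi)$ at such a point are linearly independent.

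\begin{lemma}\label{l2.3}
  The points that are not $r$-regular relative to $\mb y$ form a Zariski closed cone of codimension at least $\rho(\mb H) - r - k$.
\end{lemma}

\begin{proof}
  The set is closed by semicontinuity, since $\bla$ may be taken in a projective space. It is a cone because scaling $\bxi$ amounts to rescaling the $\lambda_l$.

  Fix $j$ and $\bla \neq \mb 0$, and let $\mathcal V$ be the set of $(\bxi, \mb h)$ satisfying \eqref{ii.1}. Let $G$ be the part of $\sum \lambda_l H_l$ of highest degree, and define $\mathcal V^*$ in the same way as $\mathcal V$, with $D^jG(\bxi)$ in place of $\Gamma_j(\bxi, \bla)$. If $G$ is linear, then $\mathcal V$ is empty or $\rho(\mb H) = 0$. Otherwise $\mathcal V^*$ is a cone containing the directions of the points at infinity of $\mathcal V$, so $\dim \mathcal V \le \dim \mathcal V^*$. As in \cite[\S3]{Bi}, we intersect $\mathcal V^*$ with the diagonal $\bxi = \mb h_1 = \dots = \mb h_{j-1}$. The intersection is the set $\nabla_{\mb y}G = \mb 0$, whence $\codim \mathcal V^* \ge \rho(G)$.

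  Letting $\bla$ vary, we see that the triples $(\bxi, [\bla], \mb h)$ satisfying \eqref{ii.1} form a set of dimension less than $js - \rho(\mb H) + k$. If regularity fails at $\bxi$ for this $j$, the fiber over $\bxi$ has dimension greater than $(j-1)s - r$. This gives the stated bound.
\end{proof}

The next lemma is a relative version of the regularization process used in \cite{CM, Sch}. We need the following fact: a rational form of degree $e \ge 2$ whose singular locus has codimension $b$ is a sum of $O_{e,b}(1)$ products of two rational forms of positive degree. This follows from the work of Schmidt \cite{Sch} over $\mathbb C$ and the comparison between $\mathbb Q$ and its algebraic closure due to Lampert and Ziegler \cite{LZi}. A bound linear in $b$ is proved in \cite{BL}.

\begin{lemma}\label{l2.4}
  Let $\psi$ be an increasing function, and suppose that $t$ polynomials in $\mathbb Q[\mb y, \mb z]$ of degree less than $d$ are given. Then there is a system $\mb H$ of $k$ integral forms of degree less than $d$ such that $\rho(\mb H) \ge \psi(k)$ and the given polynomials lie in $\mathbb Q[\mb z, \mb H]$. The number $k$ is bounded in terms of $d$, $t$ and $\psi$ alone.
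\end{lemma}

\begin{proof}
  We work with rational forms that are homogeneous in each block and have positive degree in $\mb y$, and we clear denominators at the end. We start with all such components of the given polynomials. Suppose that the current system has $k$ members and that $\rho(G) < \psi(k)$ for some nontrivial combination $G$ of forms of degree $e$. If these forms are linearly dependent, which is always the case when $e = 1$, we discard one of them.

  Suppose that they are independent. Let $a$ be the degree of $G$ in $\mb y$. Replacing $G$ by the limit of $u^{-a}G(u\mb y, \mb z)$ as $u \to \infty$ does not increase $\rho(G)$, so we may assume that $G$ involves forms of a single bidegree. Among the combinations of the forms of that bidegree, those with $\rho < \psi(k)$ span a subspace that is stable under $\mathrm{Aut}(\mathbb C)$, and hence contains a nonzero rational element. Since $\rho(G_1 + G_2) \le \rho(G_1) + \rho(G_2)$, we may assume that $G$ is a rational combination with $\rho(G) \le k\psi(k)$.

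  We claim that the singular locus of $G$ has codimension at most $2\rho(G)$. Let $\mathcal V$ be a component of $\{\nabla_{\mb y}G = \mb 0\}$ of codimension $\rho(G)$. It is stable under scaling of $\mb y$, so it contains $(\mb 0, \mb z)$ whenever it contains $(\mb y, \mb z)$. Its projection $\mathcal B$ to the $\mb z$-space is therefore closed, of some codimension $b \le \rho(G)$. By Euler's identity, $G$ vanishes on $\mathcal V$. Consequently $\nabla_{\mb z}G$ annihilates the tangent space of $\mathcal B$ at generic points of $\mathcal V$, and by continuity at all points of $\mathcal V$ above smooth points of $\mathcal B$. Let $\mb z_0$ be a smooth point of $\mathcal B$. Near $(\mb 0, \mb z_0)$, the condition $\nabla_{\mb z}G = \mb 0$ is thus given on $\mathcal V$ by $b$ equations. It holds at $(\mb 0, \mb z_0)$ because $a \ge 1$. The claim follows.

  By the fact quoted above, $G = \sum A_iB_i$ with boundedly many terms. We discard one form that occurs in $G$ and adjoin the bihomogeneous components of the $A_i$ and $B_i$ that have positive degree in $\mb y$. The ring $\mathbb Q[\mb z, \mb H]$ does not shrink. Each step replaces one form by forms of lower degree, whose number is bounded in terms of $d$, $\psi$ and the current $k$. The vector counting the forms of each degree decreases lexicographically, with finitely many possibilities at each step. By K\"onig's lemma, the process stops after a number of steps bounded in terms of $d$, $t$ and $\psi$.
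\end{proof}

\section{Weyl sums over small boxes}
\label{s3}

From now on $Y = X^{\theta}$ with $1/2 < \theta < 1$. Let $\mb H$ be a system of $k$ integral forms of degrees $d_l \in [1, d]$ in $s$ variables, and let $\bxi \in \mathbb R^s$. We define $W$ as in \eqref{i.1}, except that in Lemmas \ref{l3.1} and \ref{l3.2} the support of $\omega$ may be any compact set. We put
\[
  f(\bal) = \sum_{\mb x \in \mathbb Z^s} W(\mb x) e(\bal \cdot \mb H(\mb x) + \bga \cdot \mb x),
  \qquad V_{\mb H} = \prod_{l=1}^k X^{d_l - 1}Y, \qquad K = 5dk + 5.
\]
All estimates are uniform in $\bga \in \mathbb R^s$. Let $\mathfrak N(Q)$ be the set of $\bal \in \mathbb T^k$ for which there are integers $1 \le q \le Q$ and $a_l$ with
\[
  |\alpha_l - a_l/q| \le QX^{2-d_l}Y^{-2} \qquad \text{whenever } d_l \ge 2.
\]

We descend through the Taylor expansion of the phase one degree at a time. Related descents are used in \cite{BHB, Sch} for systems of differing degrees and in \cite{Da} for sums of powers.

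\begin{lemma}\label{l3.1}
  There are numbers $r = r(d, k)$, increasing in $k$, and $B = B(d, k, s)$ with the following property. If $\bxi$ is $r$-regular, $L^B \le Q \le X^{1/5}$ and $\bal \notin \mathfrak N(Q)$, then $|f(\bal)| \le Y^sQ^{-K}$.
\end{lemma}

\begin{proof}
  The exponents $O(1)$ in this proof depend only on $d$ and $k$. Let $C$ be an integer exceeding all of them, and set
  \[
    Z = Q^{1/C}, \qquad B = Cs, \qquad K_1 = 2^dCK, \qquad r = d(K_1 + 2) + k.
  \]
  Thus $Z \ge L^s$. Suppose that $|f(\bal)| > Y^sQ^{-K}$. We show, for $j = d+1, d, \dots, 2$, that there are $Q_j = Z^{O(1)}$ and integers $1 \le q \le Q_j$ and $a_l$ such that $\beta_l = \alpha_l - a_l/q$ satisfies
  \begin{equation}\label{iii.1}
    |\beta_l| \le Q_jX^{j - d_l}Y^{-j} \qquad (d_l \ge j).
  \end{equation}
  For $j = d+1$ this is vacuous, and for $j = 2$ it gives $\bal \in \mathfrak N(Q)$.

  Let $j \ge 2$, assume the claim for $j+1$, and put $U = \lfloor YQ_{j+1}^{-2} \rfloor$. We substitute $\mb x = \mb x_0 + q\mb u$ and average over integer points $\mb u \in [1, U]^s$. For some integer point $\mb x_0 = X\bxi + O(Y)$, the sum over $\mb u$ is $\gg U^sQ^{-K}$. For $i > j$, the coefficients of degree $i$ in $H_l(\mb x_0 + q\mb u)$ are multiples of $q$ of size $O(q^iX^{d_l - i})$. By the induction hypothesis, the coefficients of degree $i$ in the phase are therefore congruent modulo one to numbers of size
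  \[
    \ll Q_{j+1}^{i+1}X^{j+1-i}Y^{-j-1} \ll U^{-i}.
  \]
  We remove these terms and the weight $W$ by partial summation, and then apply Lemma \ref{l2.1}. This gives a set $\mathcal S$ of $\gg Z^{(j-1)s - K_1}$ integer points $\mb h$ with $|\mb h| \le Z$ such that, for all $i$,
  \begin{equation}\label{iii.2}
    \bigg\| q^j \sum_{d_l = j} \alpha_l D^jH_l(\mb h, \mb e_i) + q^j \sum_{d_l > j} \beta_l D^jH_l(\mb x_0)(\mb h, \mb e_i) \bigg\| \le Z^{j-1}U^{-j}.
  \end{equation}
  Since $XY^{-j-1} \le X^{-1/2}$, the second term on the left is at most $Z^{O(1)}X^{-1/2}$ in absolute value.

  Consider the integer matrix $(D^jH_l(\mb h, \mb e_i))$, with rows indexed by the $l$ with $d_l = j$. By regularity, the $\mb h$ for which its rows are dependent form a variety of codimension greater than $r - k > K_1$. Hence the rows are independent for some $\mb h \in \mathcal S$. Let $\Delta \le Z^{O(1)}$ be the absolute value of a nonzero maximal minor, with $\Delta = 1$ if there are no rows. Multiplying \eqref{iii.2} by the adjugate of the corresponding submatrix, we get
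  \[
    \| \Delta q^j \alpha_l \| \le Z^{O(1)}X^{-1/2} \qquad (d_l = j).
  \]
  For these $l$ we write $\alpha_l = a_l'/(\Delta q^j) + \beta_l$, with $a_l'$ the integer nearest to $\Delta q^j\alpha_l$.

  Put $\lambda_l = \beta_lX^{d_l - j}$ for all $l$ with $d_l \ge j$. After multiplication by $\Delta$, the quantity inside the norm in \eqref{iii.2} is congruent modulo one to $\Delta q^j \Gamma_j(\mb x_0/X, \bla)(\mb h, \mb e_i)$. This number has absolute value at most $Z^{O(1)}X^{-1/2} < 1/2$. Therefore
  \[
    |\Gamma_j(\mb x_0/X, \bla)(\mb h, \cdot)| \le Z^{j-1}U^{-j} \qquad (\mb h \in \mathcal S).
  \]
  The point $\mb x_0/X$ lies in a fixed compact neighborhood of $\bxi$ consisting of $r$-regular points. If $|\bla| > Z^{j-1}U^{-j}$, then Lemma \ref{l2.2}, applied to $\Gamma_j(\mb x_0/X, \bla/|\bla|)$, gives $\#\mathcal S \ll Z^{(j-1)s - K_1 - 1}$, a contradiction. Thus $|\bla| \le Z^{O(1)}Y^{-j}$, which is \eqref{iii.1} with denominator $\Delta q^j$.
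\end{proof}

\begin{lemma}\label{l3.2}
  Suppose that $\bxi$ is $r(d,k)$-regular. If $L^B \le Q \le X^{1/5}$, then
  \begin{equation}\label{iii.3}
    \int_{\mathbb T^k \setminus \mathfrak N(Q)} |f(\bal)| \, d\bal \ll Y^sV_{\mb H}^{-1}Q^{-1}.
  \end{equation}
  Moreover, uniformly in $\mb b \in \mathbb Z^k$,
  \begin{equation}\label{iii.4}
    \#\{ \mb x \in \mathbb Z^s : |\mb x - X\bxi| \le Y, \ \mb H(\mb x) = \mb b \} \ll Y^sV_{\mb H}^{-1}L^{(4k+1)B}.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\bal = \mb a/q + \bbe \in \mathfrak N(Q)$, where we take $a_l = 0$ and $|\beta_l| \le 1/2$ if $d_l = 1$. Poisson summation gives
  \begin{equation}\label{iii.5}
    f(\bal) = \sum_{\mb m \in \mathbb Z^s} \left\langle e\left( \frac{\mb a \cdot \mb H(\mb x) - \mb m \cdot \mb x}{q} \right) \right\rangle I(\bbe, \bga + \mb m/q),
  \end{equation}
  where $I(\bbe, \bmu) = \int W(\mb x) e(\bbe \cdot \mb H(\mb x) + \bmu \cdot \mb x) \, d\mb x$. Put $\tau_l = \beta_lX^{d_l - 1}$ and $\mb v = \sum \tau_l \nabla H_l(\bxi)$, and note that $|\tau_l| \le Q$. After the substitution $\mb x = X\bxi + Y\mb t$, the terms of degree at least two in the phase have coefficients $O(Q)$. Integration by parts yields
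  \begin{equation}\label{iii.6}
    I(\bbe, \bmu) \ll Y^s \left( 1 + YQ^{-1}|\mb v + \bmu| \right)^{-A}
  \end{equation}
  for any $A$. Since $Y \ge Q^2$, it follows that
  \[
    f(\bal) \ll Y^s \left( 1 + YQ^{-2}\| q(\mb v + \bga) \| \right)^{-2k-2}.
  \]
  The vectors $\nabla H_l(\bxi)$ are independent, so we may use $k$ suitable coordinates of $q\mb v$ as variables of integration in place of the $\tau_l$. They range over a cube of side $O(qQ)$, and the Jacobian is $\asymp q^k$. Summing over the $O(Q^{k+1})$ choices of $q$ and $\mb a$, we obtain
  \begin{equation}\label{iii.7}
    \int_{\mathfrak N(Q)} |Y^{-s}f(\bal)|^{1/2} \, d\bal \ll Q^{k+1} \cdot Q^k (Q^2/Y)^k \prod_l X^{1-d_l} = Q^{4k+1}V_{\mb H}^{-1}.
  \end{equation}

  We have $K/2 \ge 4k + 2$. By \eqref{iii.7} and Lemma \ref{l3.1}, the integral of $|f|$ over $\mathfrak N(Q') \setminus \mathfrak N(Q)$ is thus $O(Y^sV_{\mb H}^{-1}Q^{-1})$ whenever $Q \le Q' \le \min(2Q, X^{1/5})$. Outside $\mathfrak N(X^{1/5})$ we have $|f| \le Y^sX^{-dk-1}$. Summing dyadically, we get \eqref{iii.3}. For \eqref{iii.4}, take $\bga = \mb 0$ and $\omega \ge 1$ on $[-1,1]$. The left side is at most $\int |f|$, which we estimate by \eqref{iii.3} and \eqref{iii.7} with $Q = L^B$.
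\end{proof}

We now take $\mb H = \mb F$ and write $V = V_{\mb F} = (X^{d-1}Y)^R$. For a periodic function $g$ on $\mathbb Z^n$, let
\[
  E(q, g) = \sum_{\substack{\mb a \bmod q\\ (\mb a, q) = 1}} \left\langle g(\mb x) \, e\left( \frac{\mb a \cdot (\mb F(\mb x) - \mb N)}{q} \right) \right\rangle.
\]

\begin{lemma}\label{l3.3}
  Suppose that $\bxi$ is $r(d, R)$-regular for $\mb F$, and let $\eta = (2\theta - 1)/5$. Then $E(q, g) \ll \|\hat g\|_1q^{-3}$. If $g$ is periodic modulo some $D \le X^{\eta}$, then
  \[
    \sum_{\mb F(\mb x) = \mb N} W(\mb x)g(\mb x) = \mathfrak J(\mb N) \sum_{q = 1}^{\infty} E(q, g) + O\left( \|\hat g\|_1 Y^nV^{-1}X^{-\eta} \right).
  \]
  Furthermore, $\mathfrak J(\mb N) \ll Y^nV^{-1}$ for all $\mb N$, and $\mathfrak J(\mb N) \gg Y^nV^{-1}$ when $\mb N = \mb F(X\bxi) + O(X^{d-1})$.
\end{lemma}

\begin{proof}
  By linearity, we may take $g(\mb x) = e(\bga \cdot \mb x)$ with $D\bga \in \mathbb Z^n$. Put
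  \[
    c(\mb a/q) = \langle e(\mb a \cdot \mb F(\mb x)/q + \bga \cdot \mb x) \rangle.
  \]
  This vanishes unless $q\bga \in \mathbb Z^n$, and it does not depend on $X$. To bound it when $q$ is large and $(\mb a, q) = 1$, take temporarily $X = q^5$. Then $\mb a/q \notin \mathfrak N(q/2)$, and \eqref{iii.5} gives
  \[
    f(\mb a/q) = c(\mb a/q) I(\mb 0, \mb 0) + O(Y^nq^{-K}).
  \]
  By Lemma \ref{l3.1}, $c(\mb a/q) \ll q^{-K} \le q^{-R-3}$. This proves the first assertion.

  Now let $Q = X^{\eta}$. By orthogonality and \eqref{iii.3}, we need only integrate $f(\bal)e(-\bal \cdot \mb N)$ over $\mathfrak N(Q)$, which is a disjoint union of cubes around reduced points $\mb a/q$. On these cubes $\mb v \ll QXY^{-2} = Q^{-4}$, whereas each nonzero vector $\bga + \mb m/q$ has norm at least $Q^{-2}$. As $3\eta < \theta$, we deduce from \eqref{iii.5} and \eqref{iii.6} that
  \[
    f(\mb a/q + \bbe) = c(\mb a/q) I(\bbe, \mb 0) + O(X^{-A})
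  \]
  for any $A$. The map $\mb t \mapsto (\mb F(X\bxi + Y\mb t) - \mb F(X\bxi))/(X^{d-1}Y)$ is a polynomial map that tends to a surjective linear map as $X \to \infty$. Integration by parts therefore gives
  \[
    I(\bbe, \mb 0) \ll Y^n \left( 1 + X^{d-1}Y|\bbe| \right)^{-A}.
  \]
  Outside the cube around $\mb a/q$ we have $X^{d-1}Y|\bbe| \ge Q$, so the integral over $\bbe$ may be extended to $\mathbb R^R$ with a negligible error. By Fourier inversion, it becomes $\mathfrak J(\mb N)$, and it is $O(Y^nV^{-1})$. Completing the sum over $q$ gives the asymptotic formula. The lower bound for $\mathfrak J(\mb N)$ follows from the implicit function theorem for the same map, because $\omega \ge 0$ and $\omega(0) > 0$.
\end{proof}

\section{Weyl sums with arbitrary weights}
\label{s4}

For $a : \mathbb Z \to \mathbb C$ of finite support, let $\mathcal U(a)$ be the supremum of $|\sum_x a(x)e(\phi(x))|$ over real polynomials $\phi$ of degree at most $d$.

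\begin{lemma}\label{l4.1}
  If $n \ge n_0(d, R, \kappa)$, there is a Zariski closed cone $\mathcal Z \subset \mathbb C^n$ of codimension at least $\kappa$, depending only on $\mb F$ and $\kappa$, such that every $\bxi \in \mathbb R^n \setminus \mathcal Z$ is $r(d,R)$-regular for $\mb F$ and has the following property. For $1 \le i \le n$, let $a_i$ be bounded by $1$ and supported on the integers $x$ with $|x - X\xi_i| \le Y$, and put
  \[
    S(\bal) = \sum_{\mb x} a_1(x_1) \cdots a_n(x_n) e(\bal \cdot \mb F(\mb x)).
  \]
  Then, for some $B_1 = B_1(d, R, \kappa, n)$,
  \[
    \int_{\mathbb T^R} |S(\bal)| \, d\bal \ll Y^{n-1}V^{-1}L^{B_1} \min_i \mathcal U(a_i).
  \]
\end{lemma}

\begin{proof}
  We prove the bound with $\mathcal U(a_1)$, the other indices being treated in the same way. Write $\mb x = (x_1, \mb y, \mb z)$, where $\mb y$ has $m$ coordinates and $\mb z$ has $t = n - m - 1$, and put
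  \[
    \mb P(\mb y, \mb z) = \mb F(0, \mb y, \mb z), \qquad \mb P_0(\mb z) = \mb F(0, \mb 0, \mb z).
  \]
  For $\bla \ne \mb 0$, the cone $\nabla(\bla \cdot \mb F) = \mb 0$ meets $\mb F = \mb 0$ only at the origin, so it has dimension at most $R$. Dropping one equation raises the dimension of a cone by at most one. Hence
  \begin{equation}\label{iv.1}
    \rho(\mb F) \ge n - R, \qquad \rho(\mb P) \ge m - R - 1, \qquad \rho(\mb P_0) \ge t - m - R - 1.
  \end{equation}
  Here $\rho(\mb P)$ is taken relative to $\mb y$, and the other two quantities relative to all the variables present.

  Let $\psi(k) = r(d, k + R) + k + R + \kappa$. We apply Lemma \ref{l2.4} to the $dR$ coefficients of the positive powers of $x_1$ in $\mb F$. It gives a system $\mb H(\mb y, \mb z)$ of $k_1$ forms, with $k_1$ bounded in terms of $d$, $R$ and $\kappa$. By \eqref{iv.1}, we can therefore fix $m = m(d, R, \kappa)$ so that $\rho(\mb H, \mb P) \ge \psi(k_1)$.

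  Next we apply Lemma \ref{l2.4}, with an empty second block, to the coefficients in $\mb F$ of the nonconstant monomials in $(x_1, \mb y)$. These are at most $R(m+2)^d$ polynomials in $\mb z$. We obtain a system $\mb G(\mb z)$ of $k_2$ forms, with $k_2$ again bounded in terms of $d$, $R$ and $\kappa$. If $n_0$ is large enough, then $\rho(\mb G, \mb P_0) \ge \psi(k_2)$ and $\rho(\mb F) \ge \psi(0)$.

  Write $\bxi = (\xi_1, \bxi', \bxi'')$. By Lemma \ref{l2.3}, the following hold outside a closed cone of codimension at least $\kappa$:
  \begin{itemize}
    \item[(i)] $\bxi$ is $r(d, R)$-regular for $\mb F$;
    \item[(ii)] $\bxi''$ is $r(d, k_2 + R)$-regular for $(\mb G, \mb P_0)$;
    \item[(iii)] $(\bxi', \bxi'')$ is $r(d, k_1 + R)$-regular for $(\mb H, \mb P)$ relative to $\mb y$.
  \end{itemize}
  We let $\mathcal Z$ be the union of these cones over the $n$ choices of the distinguished variable. Below, all variables are restricted to the intervals $|x_i - X\xi_i| \le Y$. On these intervals, $\mb G$ takes $O(V_{\mb G})$ values and $\mb H$ takes $O(V_{\mb H})$ values. We write $a(\mb y)$ and $a(\mb z)$ for the products of the weights in the two blocks.

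  The sum
  \[
    S_1(\bal, \mb z) = \sum_{x_1, \mb y} a_1(x_1)a(\mb y) e\big( \bal \cdot (\mb F(x_1, \mb y, \mb z) - \mb P_0(\mb z)) \big)
  \]
  depends on $\mb z$ only through $\mb G(\mb z)$. For each value $\mb b$ of $\mb G$, let $n_{\mb b}$ be the number of $\mb z$ at which it is attained, and put
  \[
    S_0(\bal, \mb b) = \sum_{\mb G(\mb z) = \mb b} a(\mb z) e(\bal \cdot \mb P_0(\mb z)).
  \]
  Grouping the terms of $S(\bal)$ according to $\mb b$ and using Cauchy's inequality, we find that
  \begin{equation}\label{iv.2}
    \left( \int |S(\bal)| \, d\bal \right)^2 \le \bigg( \sum_{\mb b} \frac{1}{n_{\mb b}} \int |S_0(\bal, \mb b)|^2 \, d\bal \bigg)
    \bigg( \sum_{\mb z} \int |S_1(\bal, \mb z)|^2 \, d\bal \bigg).
  \end{equation}
  By orthogonality, (ii) and \eqref{iii.4}, the integral of $|S_0(\bal, \mb b)|^2$ is $\ll n_{\mb b}Y^t(V_{\mb G}V)^{-1}L^{O(1)}$. The first factor in \eqref{iv.2} is therefore
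  \begin{equation}\label{iv.3}
    \ll Y^tV^{-1}L^{O(1)}.
  \end{equation}

  For fixed $\mb z$, the polynomial $\mb F(x_1, \mb y, \mb z) - \mb P(\mb y, \mb z)$ in $x_1$ depends on $\mb y$ only through $\mb H(\mb y, \mb z)$. Hence
  \[
    |S_1(\bal, \mb z)| \le \mathcal U(a_1) \sum_{\mb c} \bigg| \sum_{\mb y : \, \mb H(\mb y, \mb z) = \mb c} a(\mb y) e(\bal \cdot \mb P(\mb y, \mb z)) \bigg|.
  \]
  By Cauchy's inequality and orthogonality, the second factor in \eqref{iv.2} is $\ll \mathcal U(a_1)^2V_{\mb H}J$, where $J$ is the number of solutions of
  \begin{equation}\label{iv.4}
    \mb H(\mb y, \mb z) - \mb H(\mb y', \mb z) = \mb 0, \qquad \mb P(\mb y, \mb z) - \mb P(\mb y', \mb z) = \mb 0.
  \end{equation}
  Differentiation in a direction of the block $\mb y$ removes the terms containing $\mb y'$. The equations \eqref{ii.1} for the system \eqref{iv.4} at the point $(\bxi', \bxi', \bxi'')$ thus include those for $(\mb H, \mb P)$ at $(\bxi', \bxi'')$. By (iii), this point is $r(d, k_1 + R)$-regular for \eqref{iv.4}, and \eqref{iii.4} gives $J \ll Y^{2m+t}(V_{\mb H}V)^{-1}L^{O(1)}$. The second factor in \eqref{iv.2} is therefore
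  \begin{equation}\label{iv.5}
    \ll \mathcal U(a_1)^2 Y^{2m+t}V^{-1}L^{O(1)}.
  \end{equation}
  Since $m + t = n - 1$, inserting \eqref{iv.3} and \eqref{iv.5} into \eqref{iv.2} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{th2}, \ref{th3} and \ref{th4}}
\label{s5}

\begin{proof}[Proof of Theorem \ref{th2}]
  Let $\mathcal Z$ be the cone in Lemma \ref{l4.1}, and put $A' = A + B_1 + n$. Let $\vartheta(x)$ equal $\log x$ if $x$ is prime and $0$ otherwise, and write $\omega_i(x) = \omega((x - X\xi_i)/Y)$. For each $i$, we apply Theorem \ref{th1} to the intervals of length $4(2T)^{\theta}$ centered at $X\xi_i$. As $X$ runs over $[T, 2T]$, their left endpoints lie in two dyadic ranges. Prime powers other than primes contribute $O(YX^{-1/2}L^2)$. By partial summation, for all $X$ outside a set of measure $O(T(\log T)^{-A})$ there are numbers $w_i$ with $\log w_i \asymp L^{1/10}$ and
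  \begin{equation}\label{v.1}
    \mathcal U\big( \omega_i \cdot (\vartheta - \Lambda_{w_i}) \big) \ll YL^{-A'} \qquad (1 \le i \le n).
  \end{equation}
  If $\theta > 5/8$, the last sentence of Theorem \ref{th1} gives \eqref{v.1} for every large $X$. It remains to deduce \eqref{i.2} from \eqref{v.1}.

  Both $\vartheta$ and $\Lambda_{w_i}$ are $O(L)$ on the support of $\omega_i$. We replace $\vartheta$ by $\Lambda_{w_i}$ in one variable at a time, and we bound each difference by orthogonality and Lemma \ref{l4.1}. This gives
  \begin{equation}\label{v.2}
    \mathcal R(\mb N) = \sum_{\mb F(\mb x) = \mb N} W(\mb x) \prod_{i=1}^n \Lambda_{w_i}(x_i) + O\left( Y^nV^{-1}L^{-A} \right).
  \end{equation}

  We evaluate the last sum with a sieve. Let $\chi_p(\mb x) = 0$ if $p \mid x_i$ for some $i$ with $p < w_i$, and let $\chi_p(\mb x) = 1$ otherwise. Then
  \[
    \prod_{i} \Lambda_{w_i}(x_i) = \prod_p \frac{\chi_p(\mb x)}{\langle \chi_p \rangle}, \qquad \| \hat\chi_p \|_1 \le 2^n.
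  \]
  For a function $g$ that is periodic modulo $p$, put
  \[
    \mu_p(g) = \sum_{\nu = 0}^{\infty} E(p^{\nu}, g) = \lim_{\nu \to \infty} p^{\nu R} \big\langle g(\mb x) \mb 1_{\mb F(\mb x) \equiv \mb N \ (\mathrm{mod}\ p^{\nu})} \big\rangle.
  \]
  This is nonnegative when $g$ is, and Lemma \ref{l3.3} shows that
  \begin{equation}\label{v.3}
    \mu_p(g) = \langle g \rangle + O(\|\hat g\|_1 p^{-3}).
  \end{equation}
  In particular, $\sigma_p(\mb N) = 1 + O(p^{-3})$. If $g = \prod_p g_p$, with $g_p$ periodic modulo $p$ and equal to $1$ for large $p$, the Chinese remainder theorem gives $\sum_q E(q, g) = \prod_p \mu_p(g_p)$.

  By \eqref{v.3}, there is a constant $p_0$, independent of $\mb N$, such that for $p \ge p_0$ we have $\mu_p(1) \ge 1/2$ and the number $u(p) = 1 - \mu_p(\chi_p)/\mu_p(1)$ satisfies $0 \le u(p) \le 2n/p \le 1/2$. Let $D \le X^{\eta/3}$ be a squarefree product of primes $p \ge p_0$. Lemma \ref{l3.3} yields
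  \[
    \sum_{\mb F(\mb x) = \mb N} W(\mb x) \prod_{p < p_0} \chi_p(\mb x) \prod_{p \mid D} (1 - \chi_p(\mb x))
    = \mathcal M \prod_{p \mid D} u(p) + O\left( Y^nV^{-1}X^{\eps - \eta} \right),
  \]
  where
  \[
    \mathcal M = \mathfrak J(\mb N) \prod_{p < p_0} \mu_p(\chi_p) \prod_{p \ge p_0} \mu_p(1) \ll Y^nV^{-1}.
  \]
  We apply the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} in dimension $2n$, with level $X^{\eta/3}$, to the primes $p_0 \le p < \max w_i$. The ratio of the logarithms of the level and the sifting limit is $\gg L^{9/10}$, so
  \[
    \sum_{\mb F(\mb x) = \mb N} W(\mb x) \prod_p \chi_p(\mb x) = \mathfrak J(\mb N) \prod_p \mu_p(\chi_p) + O\big( Y^nV^{-1}e^{-\sqrt L} \big).
  \]
  Now multiply by $\prod_p \langle \chi_p \rangle^{-1} \ll L^n$. The quotient $\mu_p(\chi_p)/\langle \chi_p \rangle$ equals $\sigma_p(\mb N)$ for $p < \min w_i$, and both numbers are $1 + O(p^{-3})$ for all $p$. Hence the sum in \eqref{v.2} is $\mathfrak S(\mb N)\mathfrak J(\mb N) + O(Y^nV^{-1}L^{-A})$, which proves \eqref{i.2}.
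\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
  Since $\mathcal Z$ is a cone, we may assume that $|\bxi| = 1$; we may also assume that $\eps < 1/2$. A zero of $\mb F$ in $p$-adic units is nonsingular, so Hensel's lemma gives $\sigma_p(\mb 0) > 0$. As $\sigma_p(\mb 0) = 1 + O(p^{-3})$, we have $\mathfrak S(\mb 0) > 0$. Take $\theta = (1 + \eps)/2$. By Theorem \ref{th2}, formula \eqref{i.2} holds with $A = 1$ for some $X \in [5T/4, 7T/4]$, and Lemma \ref{l3.3} gives $\mathfrak J(\mb 0) \gg Y^nV^{-1}$. Hence there is a prime zero with $|\mb p - X\bxi| \le X^{\theta}$, and it has the required properties.
\end{proof}

To see that the exponent is sharp, let $F = x_1^d + \dots + x_{n-1}^d - (n-1)x_n^d$. The point $(1, \dots, 1)$ is a zero in $p$-adic units for all $p$. By Theorem \ref{th3}, the rational zeros are therefore dense among the positive real ones. Let $\bxi$ be a positive rational zero whose coordinates are not all equal, and put $\ell(\mb x) = \nabla F(\bxi) \cdot \mb x$. At most one prime vector is proportional to $\bxi$. For every other prime zero, the strict convexity of the $\ell^d$ ball gives $\ell(\mb p) \ne 0$, and so $|\ell(\mb p)| \gg 1$. On the other hand, Taylor's formula gives
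\[
  \ell(\mb p) \ll |\mb p| \cdot \left| \frac{\mb p}{|\mb p|} - \frac{\bxi}{|\bxi|} \right|^2.
\]
The distance in Theorem \ref{th3} is thus $\gg |\mb p|^{-1/2}$.

\begin{proof}[Proof of Theorem \ref{th4}]
  The gradient of $F$ does not vanish on the compact set $(\mathbb Z_p^{\times})^n$. By Hensel's lemma, $\sigma_p(N) \gg_p 1$ for admissible $N$, and consequently $\mathfrak S(N) \gg 1$. We may assume that $\theta < 1$, and we take $\omega$ supported in $[-1/2, 1/2]$.

  Let $T$ be a large integer, and divide $[T, 2T]$ into unit intervals. Suppose that $N$ is admissible and that the interval containing $X_N$ also contains a point $X$ at which \eqref{i.2} holds. Then $N = F(X\bxi) + O(X^{d-1})$, so Lemma \ref{l3.3} shows that $\mathcal R(N) > 0$, and \eqref{i.3} is soluble. By Theorem \ref{th2}, only $O(T(\log T)^{-A})$ of the intervals contain no such point. Each of them contains $X_N$ for $O(T^{d-1})$ integers $N$. Summing over powers of two $T \ll M^{1/d}$ proves the first assertion.

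  For the second, we adapt Wright's argument \cite{Wr}. Let $\bxi$ be rational and $\ell(\mb x) = \nabla F(\bxi) \cdot \mb x$, so that $\ell(\bxi) = dF(\bxi) \ne 0$. If \eqref{i.3} holds, then $F(\mb p) = F(X_N\bxi)$, and Taylor's formula gives
  \[
    \ell(\mb p) - X_N\ell(\bxi) \ll X_N^{2\theta - 1}.
  \]
  Thus $X_N$ lies within $O(X_N^{2\theta - 1})$ of a fixed arithmetic progression. The number of such $N$ with $T < X_N \le 2T$ is $O(T^{d + 2\theta - 1} + T)$, which is $o(T^d)$ when $\theta < 1/2$.
\end{proof}

\end{document}
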